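# Optimal stopping with running maxima and drawdowns, without a threshold assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the discounted optimal stopping problem for a price process whose coefficients and payoff depend on the price, its running maximum and its maximum drawdown. Nothing is assumed about the shape of the stopping region. The problem reduces to two coupled first-order equations. They have a unique solution, and an iteration of scalar equations converges to it at an explicit geometric rate. For calls and puts we prove smooth fit and normal reflection, and show that the exercise region is in general a band with two free boundaries. This extends and corrects the theorems of Gapeev and Rodosthenous.

## 1. The problem and previous results

Let $W$ be a Brownian motion and $r>0$. Define $Z=(X,S,Y)$ by

$$dX_t=(r-\delta(Z_t))X_t\,dt+\sigma(Z_t)X_t\,dW_t,\qquad X_0=x,$$
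$$S_t=s\vee\max_{u\le t}X_u,\qquad Y_t=y\vee\max_{u\le t}(S_u-X_u).$$

The state space is $E=\{(x,s,y):0<s-y\le x\le s\}$. Put

$$V(z)=\sup_\tau \mathbb E_z[e^{-r\tau}G(Z_\tau)],\qquad D=\{V=G\},\qquad \tau_D=\inf\{t\ge0:Z_t\in D\}.$$

Discounted quantities are set to zero at $\tau=\infty$.

The best previous results for this model are due to Gapeev and Rodosthenous. In [1] they treat the call and the put, with $C^1$ coefficients depending only on $(s,y)$. They *assume* that exercise occurs at a single smooth threshold. Their Theorems 4.1 and 4.2 specify that threshold by a formula, or by an ODE with a prescribed initial value. Where the threshold lies outside the state space, the value is described by a linear system whose unique solvability is asserted without proof.

The sequel [2] treats the payoffs $(K-s+y)^+$ and $(Kx-s+y)^+$, again with one boundary. Gapeev [3] applies the same method to a game involving maxima and minima.

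For ordinary diffusions, Peskir's maximality principle selects the boundary in problems involving the maximum [4] or the range [5]. Rodosthenous and Zervos [6] show that this principle is not universally valid. Egami and Oryu [7] represent the value for general payoffs of $(X,S)$. Their setting has one path functional and coefficients independent of it.

This paper contains three new results.

1. Theorem 1 solves the three-dimensional problem for general payoffs $G(x,s,y)$ and coefficients $\sigma(x,s,y)$, $\delta(x,s,y)$. It includes existence, uniqueness and a convergence rate.
2. Theorem 2 determines the exercise region for the call and the put in the full model of [1].
3. Theorem 3 shows that the threshold assumption of [1] can fail. It also shows that the put boundary of [1] can be wrong even when the assumption holds.

## 2. Results

**Standing assumptions.** The functions $\sigma,\delta,G$ are Lipschitz on compact subsets of $E$, and

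$$0<\underline\sigma\le\sigma\le\overline\sigma,\qquad 0\le\underline\delta\le\delta\le\overline\delta,\qquad 0\le G\le C(1+s^p),\quad 0\le p<k.$$

Here $k\ge1$ is the positive root of $\frac12\overline\sigma^2k(k-1)+(r-\underline\delta)k-r=0$.

If $\underline\delta>0$, then $k>1$. The coefficients in [1, 2] are positive and continuous on the compact square $[0,\infty]^2$, so all the problems of those papers are covered.

Let $\Delta=\{(s,y):0<y<s\}$ and write $\ell=s-y$. The *fibre* over $(s,y)$ is $I=[\ell,s]$. A function of $x\in I$ is *harmonic* if it is annihilated by

$$\mathcal Lf=\tfrac12\sigma^2x^2f''+(r-\delta)xf'-rf .$$

On each fibre, define harmonic functions $c^\pm,w^\pm$ by

$$(c^+,c^+_x)(s)=(1,0),\qquad (w^+,w^+_x)(s)=(0,-1),$$
$$(c^-,c^-_x)(\ell)=(1,0),\qquad (w^-,w^-_x)(\ell)=(0,1).$$

Let $\mathcal C$ be the set of continuous $f:\Delta\to[0,\infty)$ with $f/(1+s^p)$ bounded. For $A,B\in\mathcal C$, set

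$$h^+=Ac^+-A_sw^+,\qquad h^-=Bc^--B_yw^- .$$

The *edge system* is

$$\min\Big\{\min_I(h^+-G),\ h^+(\ell)-B\Big\}=0,\tag{E+}$$
$$\min\Big\{\min_I(h^--G),\ h^-(s)-A\Big\}=0.\tag{E−}$$

In (E+) we require, for every $y$, that $A(\cdot,y)$ be locally Lipschitz and satisfy the equation for almost every $s$. Equation (E−) is understood in the same way for $B(s,\cdot)$. No initial values are prescribed.

**Theorem 1.**

**(a)** The edge system has exactly one solution in $\mathcal C\times\mathcal C$, namely
$$A(s,y)=V(s,s,y),\qquad B(s,y)=V(s-y,s,y).$$

**(b)** $V$ is continuous on $E$, the time $\tau_D$ is optimal, and for $\ell<x<s$,
$$V(x,s,y)=\inf\{h(x):h\text{ harmonic},\ h\ge G\text{ on }I,\ h(s)\ge A,\ h(\ell)\ge B\}.\tag{1}$$

**(c)** For every $B\in\mathcal C$, equation (E+) has a unique solution $\Phi^+B\in\mathcal C$. For every $A\in\mathcal C$, equation (E−) has a unique solution $\Phi^-A\in\mathcal C$.

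Fix $\kappa\in(0,k-p)$ and put $m=2r/\underline\sigma^2$. Define
$$\omega=(1+s^p)(s/y)^\kappa,\qquad \|f\|=\sup_\Delta|f|/\omega,$$
$$\theta_0=1-2^{-m-2}(1-2^{-\kappa}),\qquad \theta=\theta_0^{\,1-(p+\kappa)/k}<1 .$$
Then $\Phi^+\Phi^-$ is a $\theta$-contraction for $\|\cdot\|$.

Starting from any $A_0\in\mathcal C$, let $B_n=\Phi^-A_n$ and $A_{n+1}=\Phi^+B_n$. Let $V_n$ be given by (1) with $(A_n,B_n)$. Then, with $A$ as in (a),
$$|V_n-V|\le\theta^n\|A_0-A\|\,\omega .$$

The restriction $p<k$ is sharp for uniqueness. With constant coefficients and $G=0$, both $(0,0)$ and $(s^k,\ell^k)$ solve the system.

### Calls and puts

Now take the model of [1]: $\sigma,\delta$ are $C^1$ functions of $(s,y)$ only, and $\underline\delta>0$. Let $K>0$ and

$$G=g^+,\qquad g(x)=\varepsilon(x-K),$$

with $\varepsilon=1$ for the call and $\varepsilon=-1$ for the put.

Let $\gamma_2<0<1<\gamma_1$ be the roots of $\frac12\sigma^2\gamma(\gamma-1)+(r-\delta)\gamma=r$. The harmonic function tangent to $g$ at $z$ is

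$$H(x;z)=\sum_{i=1}^2\frac{\gamma_{3-i}\,g(z)-\varepsilon z}{\gamma_{3-i}-\gamma_i}\Big(\frac xz\Big)^{\gamma_i}.\tag{2}$$

It depends on $(s,y)$ through the $\gamma_i$, and $H_s,H_y$ denote the corresponding derivatives at fixed $x,z$.

Let $J(s,y)=\{x\in I:V=G\}$ be the exercise set in the fibre. Let $\Lambda$ be the harmonic function with $\Lambda(\ell)=B$ and $\Lambda(s)=A$. Put

$$M=\{z\in I:\varepsilon(\delta z-rK)\ge0\}.$$

**Theorem 2.**

**(a)** If $\Lambda>g$ on $I$, then $J=\emptyset$ and $V=\Lambda$. Otherwise $J=[b,a]$, where $a$ and $b$ are the unique solutions in $M$ of $H(s;a)=A$ and $H(\ell;b)=B$. In that case
$$V=H(\cdot;b)\ \text{on }[\ell,b],\qquad V=g\ \text{on }[b,a],\qquad V=H(\cdot;a)\ \text{on }[a,s].$$

**(b)** $V_x$ exists and is jointly continuous on $E\cap\{y>0\}$, so smooth fit holds. Normal reflection holds at every point of $\Delta$, in the form
$$A_s=V_x(s,s,y),\qquad B_y=-V_x(\ell,s,y).\tag{3}$$

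**(c)** For fixed $y$, consider any open $s$-interval on which $J\ne\emptyset$ and $\ell<a<s$. There $a$ is $C^1$ and satisfies the first equation below. The analogous statement holds for $b$ as a function of $y$:
$$\partial_sa=-\frac{H_s(s;a)}{H_z(s;a)},\qquad \partial_yb=-\frac{H_y(\ell;b)}{H_z(\ell;b)} .$$

**(d)** The put has a single threshold, meaning $b=\ell$ whenever $J\neq\emptyset$, if $\sigma$ is nonincreasing in $y$ and $(r-\delta)/\sigma^2$ is independent of $y$. The call has a single threshold, meaning $a=s$, if $\delta\equiv r$ and $\sigma$ is nonincreasing in both variables.

The two ODEs in (c) are those obtained in [1] from smooth fit and normal reflection, one for each option. Each option can require both, and Theorem 1 selects their solutions.

**Theorem 3.** In the model of [1]:

**(a)** There are smooth coefficients for which both the call and the put have a fibre with $\ell<b<a<s$. For these options, no single-threshold rule is optimal from all starting points.

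**(b)** There are smooth coefficients for which the put has a single threshold, but the boundary in [1, Theorem 4.2(ii)] is not optimal.

**(c)** Suppose the coefficients depend only on $s$, and let $\chi(s)=K\gamma_1(s)/(\gamma_1(s)-1)$. The call rule $\inf\{t:X_t\ge\chi(S_t)\}$ of [1, Theorem 4.1(i)] is optimal from all starting points if and only if $\{s:\chi(s)\le s\}$ is a half-line.

## 3. Preliminaries

The equation for $\log X$ has bounded coefficients, locally Lipschitz in the path and in the initial state. Also $S_t-Y_t\ge\min(s-y,\min_{u\le t}X_u)>0$. The usual localisation and Gronwall argument therefore gives a unique strong solution. It is strong Markov, and it depends continuously on its initial state, in probability and uniformly on bounded time intervals.

By nondegeneracy, $X$ and $W$ generate the same completed filtration. Moreover, $X$ leaves every compact interval almost surely and reaches every positive level with positive probability.

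For $0\le j\le k$ we have $\mathcal Lx^j\le0$. Hence, for every stopping time $\tau$,

$$\mathbb E[e^{-r\tau}X_\tau^j]\le x^j.\tag{4}$$

Put $\Xi=\sup_te^{-rt}S_t^k$. The maximal inequality for the supermartingale $e^{-rt}X_t^k$ gives $\mathbb P(\Xi>u)\le s^k/u$. Thus $\mathbb E\,\Xi^{p/k}\le Cs^p$. For some $q>1$, the variable $\Xi^{p/k}$ is also bounded in $L^q$, locally uniformly in the initial state. Finally,

$$e^{-rt}(1+S_t^p)\le e^{-r(1-p/k)t}(1+\Xi^{p/k}).\tag{5}$$

It follows that $V\le C(1+s^p)$. By (5) and uniform integrability,

$$|V(z)-V(z')|\le\mathbb E\sup_te^{-rt}|G(Z^z_t)-G(Z^{z'}_t)|\to0\qquad(z'\to z).$$

So $V$ is continuous.

The reward process is continuous, tends to zero, and has an integrable supremum. Standard optimal stopping theory [8, Section 2; 9, Appendix D] then shows that $\tau_D$ is optimal and that

$$\mathbb E_z[e^{-r\tau}V(Z_\tau)]\le V(z)\quad\text{for all }\tau,\qquad\text{with equality if }\tau\le\tau_D.\tag{6}$$

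Define the hitting times of the two edges:

$$T^+=\inf\{t\ge0:X_t=S_t\},\qquad T^-=\inf\{t\ge0:X_t=S_t-Y_t\}.$$

The next lemma is the classical one-dimensional argument [10, 11].

**Lemma 4.** On each fibre:

1. $V$ dominates its harmonic interpolant on every subinterval, and is harmonic where $V>G$.
2. At each interior point $x$ there is a harmonic $h\ge V$ with $h(x)=V(x)$.
3. Formula (1) holds when $A,B$ are the edge values of $V$.

*Proof.* The pair $(S,Y)$ is constant until $T^+\wedge T^-$. Part 1 is therefore (6), applied to exit times of subintervals.

Part 1 says that $V/c^-$ is a concave function of the strictly increasing coordinate $w^-/c^-$. A supporting line gives part 2, and hence "$\ge$" in (1).

For "$\le$", let $h$ be admissible in (1) and let $\tau=\tau_D\wedge T^+\wedge T^-$. Then
$$V(x,s,y)=\mathbb E[e^{-r\tau}V(Z_\tau)]\le\mathbb E[e^{-r\tau}h(X_\tau)]=h(x).\qquad\square$$

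## 4. Solving one edge equation

We treat both equations at once, using the following notation.

| | (E+) | (E−) |
|---|---|---|
| fixed parameter $\zeta$ | $y$ | $s$ |
| variable $u$ | $s\in(y,\infty)$ | $y\in(0,s)$ |
| process $U$ | $S$ | $Y$ |
| near end $x_0(u)$ | $u$ | $s-u$ |
| far end $x_1(u)$ | $u-y$ | $s$ |
| $T,\ c,\ w$ | $T^-,\ c^+,\ w^+$ | $T^+,\ c^-,\ w^-$ |

Write $x_\lambda=(1-\lambda)x_0+\lambda x_1$. Let $\mathbb E_u$ refer to a start at the near end of fibre $u$. Up to time $T$ the coordinate $\zeta$ stays fixed, and $U$ increases only when $X=x_0(U)$.

Given a datum $\beta\in\mathcal C$, let $\hat G$ equal $G\vee\beta$ at the far end and $G$ elsewhere. Both equations then read

$$\min_I\,(vc-v'w-\hat G)=0\quad\text{for a.e. }u.\tag{7}$$

The equation $\mathcal Lf=0$ has the form $(\pi f')'=\mu f$ with continuous $\pi,\mu>0$. Consequently

$$c\ge1,\qquad w(x)\ge c_0|x-x_0|,\tag{8}$$

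where $c_0>0$ is uniform on compact subsets of $\Delta$. The Wronskian does not vanish, so $c/w$ is monotone. Since $c/w\to+\infty$ at $x_0$, it is smallest at $x_1$.

The next lemma adapts the martingales of Kennedy [12] and Azéma–Yor [13].

**Lemma 5.** Let $u<u'$, let $\eta=\inf\{t:U_t=u'\}$, and let $f\in C^1[u,u']$. On the fibres indexed by $[u,u']$, put $F=fc-f'w$. Then, for every $\tau\le T\wedge\eta$,
$$\mathbb E_u[e^{-r\tau}F(X_\tau,U_\tau)]=f(u).$$

*Proof.* First suppose that $f$ and the coefficients are smooth. Then $\mathcal LF=0$. At the near end, $F=f$ and $F_x=f'x_0'$, where $x_0'=\pm1$. Differentiating $F(x_0(u),u)=f(u)$ gives $F_u=0$ there. The stopped process stays in a compact set, so Itô's formula proves the claim.

In general, approximate the coefficients uniformly, and $f$ in $C^1$, by smooth functions. Build $F_n$ from these approximations. Each $F_n$ satisfies $\partial_uF_n=0$ at the near end. By continuous dependence for linear ODEs, $F_n\to F$ uniformly together with two $x$-derivatives. Hence $\mathcal LF_n\to0$ uniformly. Apply Itô's formula to $F_n$ along the original process and let $n\to\infty$. $\square$

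For nonnegative $f$ on $\Delta$, define

$$Q^+f(s,y)=\mathbb E_{s,s,y}[e^{-rT^-}f(S_{T^-},y)],\qquad Q^-f(s,y)=\mathbb E_{\ell,s,y}[e^{-rT^+}f(s,Y_{T^+})].$$

**Proposition 6.** For each $\beta\in\mathcal C$, equation (7) has a unique solution $\Phi^\pm\beta$ in $\mathcal C$. It is given by

$$v(u)=\sup_{\tau\le T}\mathbb E_u[e^{-r\tau}\hat G(X_\tau,U_\tau)].\tag{9}$$

Moreover,

$$|\Phi^\pm\beta_1-\Phi^\pm\beta_2|\le Q^\pm|\beta_1-\beta_2|.\tag{10}$$

*Proof.* **Step 1: comparison.** Fix $\zeta$. Let $v_1,v_2$ be locally Lipschitz solutions of (7) with data $\beta_1,\beta_2$, both bounded by $C(1+s^p)$. Put $\varphi=(v_1-v_2)^+$ and $\psi=|\beta_1-\beta_2|$. We claim that

$$\varphi'\ge\frac{c(x_1)\varphi-\psi}{w(x_1)}\quad\text{a.e.}\tag{11}$$

On $\{\varphi=0\}$ we have $\varphi'=0$ a.e., so (11) holds there.

At almost every point where $\varphi>0$, choose $x$ attaining the minimum in (7) for $v_1$. Then $x\ne x_0$, because $v_1>v_2\ge G(x_0)$. Subtracting the inequality for $v_2$ at $x$ gives
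$$\varphi c(x)-\varphi'w(x)\le\psi\,1_{\{x=x_1\}}.$$
Since $c/w$ is smallest at $x_1$, this proves (11).

Let $f\in C^1[u,u']$ solve (11) with equality and with $f(u')=\varphi(u')$. An integrating factor gives $\varphi(u)\le f(u)$. The associated function $F$ equals $\psi$ at the far end. By Lemma 5,
$$\varphi(u)\le\mathbb E_u[e^{-rT}\psi(U_T)]+\varphi(u')\,\mathbb E_u[e^{-r\eta};\eta<T].$$

Let $u'$ increase to the right end of its range.

- For (E+), the last term is at most $C(1+(u')^p)(u/u')^k$ by (4), and this tends to zero.
- For (E−), $\varphi$ is bounded, and on $\{\eta<T\}$ the time $\eta$ is the hitting time of $s-u'$. These hitting times tend to infinity because $X$ is continuous and positive. So the last term again tends to zero.

Exchanging $v_1$ and $v_2$ gives the bound (10). In particular, solutions are unique for each fixed $\zeta$.

**Step 2: two tests.** Define $v$ by (9). Then $G(x_0)\le v\le C(1+s^p)$ by (5).

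On $\{\eta<T\}$ the state at time $\eta$ is deterministic: it is the near end of fibre $u'$. The strong Markov property gives
$$v(u)=\sup_{\tau\le T\wedge\eta}\mathbb E_u\Big[e^{-r\tau}\big(\hat G(X_\tau,U_\tau)1_{\{\tau<\eta\}}+v(u')1_{\{\tau=\eta\}}\big)\Big].$$

For a real number $q$, take $f(t)=v(u')+q(t-u')$ and $F=fc-qw$. Lemma 5 yields two implications.

- **(i)** If $F\ge\hat G$ on all fibres in $[u,u']$, then $v(u')-v(u)\ge q(u'-u)$.
- **(ii)** If, for some fixed $\lambda\in(0,1]$, we have $F\le\hat G$ at $x_\lambda$ on all these fibres, then $v(u')-v(u)\le q(u'-u)$.

For (ii), stop at the earlier of $\eta$ and the first time that $X=x_\lambda(U)$.

**Step 3: Lipschitz bounds.** Restrict the parameters to a compact rectangle in $\Delta$, and let $N$ be large.

With $q=-N$, the Lipschitz property of $G$ gives $f\ge G(x_0)\ge0$ on $[u,u']$. By (8),
$$F\ge G(x_0)+Nc_0|x-x_0|\ge\hat G,$$
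so (i) applies.

With $q=N$, we have $F(x_1)\le v(u')c(x_1)-Nw(x_1)\le0$, so (ii) applies with $\lambda=1$.

Thus $v$ is locally Lipschitz in $u$, locally uniformly in $\zeta$.

**Step 4: the equation and joint continuity.** Let $\zeta_n\to\zeta$, and let $v_n$ be the corresponding functions (9). By Step 3, every subsequence has a further subsequence converging locally uniformly to a locally Lipschitz function $\bar v$. This limit satisfies $G(x_0)\le\bar v\le C(1+s^p)$. We show that it satisfies (7) at each point $u$ where it is differentiable.

Suppose the minimum in (7) is positive. Choose $q>\bar v'(u)$ such that $\bar v(u)c-qw>\hat G$ on the fibre. The functions $c,w,G,\beta$ are uniformly continuous on compact sets. Hence (i) applies to $v_n$ when $u'$ is close to $u$ and $n$ is large. Letting $n\to\infty$ and then $u'\downarrow u$ gives $\bar v'(u)\ge q$, a contradiction.

Suppose the minimum is negative and is attained at $x_\lambda$. Then $\lambda>0$. Choose $q<\bar v'(u)$ such that $\bar v(u)c-qw<\hat G$ at $x_\lambda$. In the same way, (ii) gives $\bar v'(u)\le q$, a contradiction.

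Taking $\zeta_n\equiv\zeta$ shows that $v$ itself solves (7). By Step 1, every limit $\bar v$ equals $v$. Hence $v$ is jointly continuous in $(u,\zeta)$, and $v\in\mathcal C$. $\square$

## 5. Proof of Theorem 1

**Existence.** Let $A,B$ be the edge values of $V$. They belong to $\mathcal C$ by Section 3.

Take $\beta=B$ in (9) for the upper edge. Then $\hat G\le V$, with equality at time $\tau_D\wedge T^-$. So (6) gives $\Phi^+B=A$. Likewise $\Phi^-A=B$. Thus $(A,B)$ solves the edge system. Part (b) follows from Section 3.

**Contraction.** Start at $(\ell,s,y)$ and put
$$\rho=\mathbb E\big[e^{-rT^+}(y/Y_{T^+})^\kappa\big].$$
By (4), $\rho\le(\ell/s)^k$. We claim that also $\rho\le\theta_0$.

If $y\ge s/4$, then $\rho\le3/4\le\theta_0$.

If $y<s/4$, let $P$ be the probability that $X$ hits $s-2y$ before $s$. The choice of $m$ makes $X^{-m}$ a local submartingale. Optional stopping and the mean value theorem give
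$$P\ge\frac{(s-y)^{-m}-s^{-m}}{(s-2y)^{-m}-s^{-m}}\ge\frac{my\,s^{-m-1}}{2my\,(s/2)^{-m-1}}=2^{-m-2}.$$
On this event $Y$ reaches $2y$ before $T^+$. Hence $\rho\le1-P(1-2^{-\kappa})\le\theta_0$, as claimed.

A geometric mean of the two bounds gives $\rho\le\theta_0^{1-j/k}(\ell/s)^j$ for $0\le j\le k$. This is the first inequality below, and the second follows from (4):

$$Q^-(s^jy^{-\kappa})\le\theta_0^{1-j/k}\,\ell^jy^{-\kappa},\qquad Q^+(\ell^jy^{-\kappa})\le s^jy^{-\kappa}.$$

Apply these with $j=\kappa$ and with $j=p+\kappa$, and add. We obtain $Q^+Q^-\omega\le\theta\omega$ and $Q^-\omega\le\omega$.

By (10), $\Phi^+\Phi^-$ is a $\theta$-contraction. All functions in $\mathcal C$ have finite norm, so the fixed point is unique. This proves (a).

**Error bound.** Both $|A_n-A|$ and $|B_n-B|$ are at most $e_n=\theta^n\|A_0-A\|\omega$. The harmonic function equal to $e_n$ at both ends of the fibre takes values in $[0,e_n]$. Adding it to a function admissible in (1) for either pair gives a function admissible for the other pair. Hence $|V_n-V|\le e_n$. $\square$

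## 6. Proof of Theorem 2

**The exercise set is an interval.** We have $V>0$, because $X$ reaches $\{g>0\}$ with positive probability. So $g>0$ on $J$, and $J=\{V=g\}$.

We have $\mathcal Lg=\varepsilon(rK-\delta x)$. If $\mathcal Lg>0$ at a state, apply Itô's formula up to the exit time of a small neighbourhood in $E$. No boundary terms occur, since $g$ does not depend on $(s,y)$. This gives $V>g$ at that state. Therefore $J\subset M$.

If $z_1<z_2$ belong to $J$, then $g>0$ and $\mathcal Lg\le0$ between them. Starting there, $\tau_D$ occurs no later than the exit from $(z_1,z_2)$. Thus $V(x)=\mathbb E[e^{-r\tau_D}g(X_{\tau_D})]\le g(x)$. So $J$ is a closed interval or is empty.

If $J$ is empty, Lemma 4 gives $V=\Lambda>g$. Conversely, if $\Lambda>g$, then $V\ge\Lambda>g$, so $J$ is empty.

**Smooth fit.** Let $z\in J\cap(\ell,s)$. Lemma 4 gives a harmonic $h$ with $g\le V\le h$ and equality at $z$. Hence $V_x(z)=\varepsilon$ and $h=H(\cdot;z)$. In particular,

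$$H(\cdot;z)\ge V\ \text{ on }I\qquad\text{for all }z\in J\cap(\ell,s).\tag{12}$$

If $J$ contains an end of $I$ and has positive length, then clearly $V_x=\varepsilon$ at that end.

Suppose $J=\{s\}$. Then $V=\Lambda\ge g$, so $\Lambda'(s)\le\varepsilon$. Equation (E+) gives, for almost every value of the maximum,
$$A_s\le\frac{Ac^+(\ell)-B}{w^+(\ell)}=\Lambda'(s),$$
and the right side is continuous on $\Delta$. Also $A(u,y)\ge g(u)$ for all $u$, with equality at $u=s$. Right difference quotients therefore give $\varepsilon\le\Lambda'(s)$. So $V_x(s)=\varepsilon$. The case $J=\{\ell\}$ follows in the same way from (E−).

Since $V$ is harmonic off $J$, the formulas for $V$ in (a) follow.

Differentiating $H(z;z)=g(z)$ and $H_x(z;z)=\varepsilon$ shows that $H_z(\cdot;z)$ is the harmonic function with value $0$ and slope $2\mathcal Lg(z)/(\sigma^2z^2)$ at $z$. That is,

$$H_z(x;z)=\frac{2\varepsilon(rK-\delta z)}{\sigma^2z}\cdot\frac{(x/z)^{\gamma_1}-(x/z)^{\gamma_2}}{\gamma_1-\gamma_2}.\tag{13}$$

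Thus $H(s;\cdot)$ and $H(\ell;\cdot)$ are strictly monotone on $M$. This completes (a).

**Proof of (b).** On each fibre, $V$ is $C^1$ and piecewise $C^2$. It satisfies $|V_{xx}|\le C(V+|V_x|)$, with $C$ locally uniform on $\Delta$. The mean value theorem and Gronwall's inequality bound $V_x$, and hence $V_{xx}$, locally uniformly. The difference quotients in $x$ of the continuous function $V$ therefore converge locally uniformly. So $V_x$ is jointly continuous.

Fix $y$, and take $s$ at which $A_s$ exists and (E+) holds.

- If $A=g(s)$, then $A(\cdot,y)-g$ has a minimum at $s$. So $A_s=\varepsilon=V_x(s,s,y)$.
- Otherwise $A>G(s)$. By (E+) and (1), $h^+\ge V$, with equality at $s$ and at some $x<s$. Lemma 4(1) gives $V=h^+$ on $[x,s]$. So again $A_s=V_x(s,s,y)$.

A locally Lipschitz function whose derivative agrees almost everywhere with a continuous function is $C^1$. This proves the first identity in (3) everywhere. The same argument with (E−) proves the second.

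**Proof of (c).** Let $z\in J\cap(\ell,s)$, and suppose that $\delta z=rK$. Then $R=H(\cdot;z)-g$ satisfies $\mathcal LR=\varepsilon\delta(x-z)$. Hence $R=R'=R''=0$ at $z$, while $R'''(z)\ne0$. So $R$ changes sign at $z$, contradicting (12).

It follows that $a$ lies in the interior of $M$, and $H_z(s;a)\ne0$ by (13). Apply the implicit function theorem to $H(s;a)=A$, using uniqueness of the root in $M$. It shows that $a$ is $C^1$ in $s$, with
$$A_s=H_x+H_z\,\partial_sa+H_s .$$
By (3), $A_s=H_x$, which gives the equation for $a$. Differentiating $H(s-y;b)=B$ in $y$ gives the equation for $b$.

**Proof of (d).** Change time using the clock $\int_0^t\sigma^2\,du$. The new price process satisfies
$$d\hat X=\frac{r-\delta}{\sigma^2}\hat X\,dt+\hat X\,d\hat W,$$
and the discount rate becomes $r/\sigma^2(\hat S,\hat Y)$.

Under the hypotheses for the put, $(\hat X,\hat S)$ does not depend on $y$, and the discount rate is pathwise nondecreasing in $y$. So $V$ is nonincreasing in $y$.

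Let $z\in J(s,y)$ and start from $x\in[\ell,z)$. Until $X$ hits $z$, we have $S=s$ and $z\in J(s,Y_t)$. Hence $\tau_D$ occurs no later than this hitting time. Up to then, $g>0$ and
$$\mathcal Lg\le\delta(s,Y_t)z-rK\le0 .$$
Thus $V(x,s,y)\le g(x)$, and $b=\ell$.

Under the hypotheses for the call, the same time change shows that $V$ is nonincreasing in $(s,y)$ at fixed $x$. Start above $z\in J(s,y)$. The state is then in $D$ when $X$ hits $z$, and $\mathcal Lg=-rg<0$ before that time. Thus $a=s$. $\square$

## 7. Proof of Theorem 3

### (a) Two boundaries

Take $\delta\equiv r$ and $(s,y)=(4,2)$, so that $I=[2,4]$. Use strike $1$ for the call and strike $5$ for the put. In both cases $g\ge1$ and $V\le5$ on this fibre, whatever the volatility.

Let $\sigma_0$ be the volatility on this fibre. As $\sigma_0\downarrow0$, we have $\gamma_1=1-\gamma_2\to\infty$, and both coefficients in (2) tend to $g(z)/2$. Fix $\sigma_0$ so small that, for both options and for $z\in\{5/2,7/2\}$, the function $H(\cdot;z)$ is positive, convex, and at least $5$ at both ends of $I$.

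These functions are admissible in (1). Hence $[5/2,7/2]\subset J(4,2)$, regardless of the volatility on other fibres.

Next choose $\sigma_1>\sigma_0$ so large that the constant-volatility value $V_1$ of each option exceeds $g$ on $[2,4]$. This is possible because, as $\sigma_1\to\infty$, the classical call and put thresholds tend to $\infty$ and $0$.

For $0<\epsilon<1$, let $\sigma$ be a smooth nondecreasing function of $s+y$. Take it equal to $\sigma_0$ for $s+y\le6$ and to $\sigma_1$ for $s+y\ge6+\epsilon$. Then $V=V_1$ on the latter set.

Start at $x=4$, and let $\tau$ be the exit time from $(4-\sqrt\epsilon,4+\epsilon)$. Since $X$ is a martingale, it exits at the top with probability $1/(1+\sqrt\epsilon)$. Also
$$\sigma_0^2\,\mathbb E\tau\le\mathbb E(X_\tau-4)^2=\epsilon^{3/2}.$$
By (6),
$$A(4,2)\ge V_1(4+\epsilon)\Big(\frac1{1+\sqrt\epsilon}-\frac{r\epsilon^{3/2}}{\sigma_0^2}\Big)>g(4)$$
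for small $\epsilon$. The interval $(2-\epsilon,2+\sqrt\epsilon)$ gives $B(4,2)>g(2)$ in the same way. Therefore
$$2<b\le5/2<7/2\le a<4 .$$

A single-threshold rule that stops at $x=3$ also stops at an end of this fibre, which is suboptimal. A rule that waits at $x=3$ is also suboptimal, by (6), because $V=g$ and $\mathcal Lg<0$ near that point.

### (b) The initial value for the put

Take $\delta\equiv r$, strike $1$, and
$$\sigma(s,y)=\sigma_0+\phi(s)\psi(y).$$
Here $\phi\ge0$ is smooth and supported in $[3,5]$, with $\phi(4)>0$. The function $\psi$ is smooth and nonincreasing, with $\psi(1)>0$ and $\psi=0$ on $[2,\infty)$. By Theorem 2(d), the put has a single threshold.

Let $V_0$ and $z_0<1$ be the put value and threshold for constant volatility $\sigma_0$. Since $\sigma(s,s)\equiv\sigma_0$, the initial condition in [1, Theorem 4.2(ii)] is $a_*(y+,y)=z_0$. Its ODE then gives $a_*(s,1)=z_0$ for $1<s\le3$. Taking $\phi$ small in $C^1$ ensures that the side condition $a_*<1$ of that theorem holds everywhere.

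Fix $s\in(1,1+z_0)$, so that $z_0$ is interior to the fibre over $(s,1)$. Start from $(s,s,1)$, and let $\tau_0$ be the hitting time of $z_0$. Itô's formula gives
$$A(s,1)\ge\mathbb E[e^{-r\tau_0}V_0(X_{\tau_0})]=V_0(s)+\tfrac12\mathbb E\int_0^{\tau_0}e^{-rt}(\sigma^2-\sigma_0^2)X_t^2V_0''(X_t)\,dt .$$

The integrand is nonnegative, since $V_0''>0$ above $z_0$. The process $X$ is a time-changed Brownian motion. With positive probability it therefore rises to $4$ with all drawdowns smaller than $1-z_0$. On that event it reaches $(4,4,1)$ before $\tau_0$, and the integral is positive. Hence
$$A(s,1)>V_0(s)=H(s;z_0).$$

By (12), $z_0\notin J(s,1)$. Thus the rule of [1] exercises at $(z_0,s,1)$, where $V>G$.

### (c) Coefficients depending only on the maximum

The set $N=\{s:\chi(s)\le s\}$ is closed, lies in $(K,\infty)$, and contains all large $s$. For $s\le s_1$, define
$$F(x,s)=(s_1-K)\exp\Big(-\int_s^{s_1}\frac{\gamma_1(u)}u\,du\Big)\Big(\frac xs\Big)^{\gamma_1(s)},$$
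where $s_1>K$. This function is bounded and harmonic, and $F_s=0$ at $x=s$. By Itô's formula, it is the reward from stopping when $X$ first reaches $s_1$.

For $u>K$ outside $N$, we have $\gamma_1(u)/u<1/(u-K)$. Consequently

$$F(s,s)>s-K\qquad\text{if }s<s_1\text{ and }(s,s_1)\cap N=\emptyset.\tag{14}$$

If $N$ is not a half-line, there are $s_0\in N$ and $s_1>s_0$ with $(s_0,s_1)\cap N=\emptyset$. The rule of [1] stops immediately at $x=s=s_0$. This is suboptimal by (14).

Now suppose that $N=[s_1,\infty)$. For $s<s_1$, put $\tilde V=F$. For $s\ge s_1$, let $\tilde V(\cdot,s)$ be the classical call value with coefficients frozen at $s$; its threshold is $\chi(s)$. The function $\tilde V$ is continuous because $\chi(s_1)=s_1$.

For $s<s_1$ we have $\tilde V>G$. This follows from (14), since $(x-K)x^{-\gamma_1(s)}$ increases on $(0,\chi(s))$.

On every fibre, $\tilde V$ is $C^1$, dominates $G$, satisfies $\mathcal L\tilde V\le0$ a.e., and is harmonic where it exceeds $G$. Its edge values belong to $\mathcal C$ and satisfy (3). The corresponding functions $h^\pm$ are therefore its harmonic tangents at the two ends.

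Each tangent dominates $\tilde V$. It also agrees with $\tilde V$ up to the first contact with $G$, or up to the opposite end if there is no contact. So (E+) and (E−) hold.

By Theorem 1(a), $V$ and $\tilde V$ have the same edge values. Formula (1) and the maximum principle then give $V=\tilde V$. Hence $D=\{x\ge\chi(s)\}$, and the rule is optimal. $\square$
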